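\documentclass[12pt]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tg}{\tilde g}
\newcommand{\td}{\tilde d}
\newcommand{\tn}{\tilde\nabla}

\title[Critical Ricci integrals and Poincar\'e inequalities]{Critical Ricci integrals and Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Poincar\'e inequalities at the critical exponent in the theory of integral Ricci curvature bounds. Suppose that a complete $n$-manifold satisfies the Euclidean Sobolev inequality, and that the negative part of its Ricci curvature lies in $L^{n/2}$. We show that it supports a $(1,1)$-Poincar\'e inequality, and has two-sided Gaussian heat kernel bounds, exactly when it has one end. No higher integrability or Kato condition is assumed.

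The main step is a local theorem with uniform constants. We compare each ball with a conformal ``filling'' of nonnegative Bakry--\'Emery curvature, and show that the two geometries are comparable outside an obstacle of small one-dimensional content. This adapts a scheme that Eriksson-Bique and Gong devised for Sierpi\'nski sponges.

We also obtain an explicit curvature threshold for the Poincar\'e inequality, which is sharp in dimensions $n\geq4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Poincar\'e inequalities and integral curvature bounds}

Let $(M,g)$ be a complete, connected Riemannian manifold without boundary, of dimension $n\geq3$. Write $\Ric_-(x)$ for the least $v\geq0$ such that $\Ric\geq-vg$ at $x$. This paper answers the following question.

\begin{itemize}
\item[]\textit{Suppose that $M$ satisfies the Euclidean Sobolev inequality and that $\Ric_-\in L^{n/2}(M)$. When does $M$ support a $(1,p)$-Poincar\'e inequality, and how small can $p$ be?}
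\end{itemize}

\noindent The $L^{n/2}$ norm of curvature is the one that is invariant under scaling, and $n/2$ is the endpoint which the theory of integral Ricci bounds leaves out. We first fix the terminology. Put $2^*=2n/(n-2)$.

\begin{definition}
An open set $\Omega\subset M$ satisfies the {\sc Sobolev inequality with constant $S$} if
\begin{equation}\label{eq:sob}
\|\varphi\|_{L^{2^*}}^2\leq S\int|\nabla\varphi|^2\,d\vol\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}
\end{definition}

\begin{definition}
A ball $B=B(x,r)$ satisfies the {\sc $(1,p)$-Poincar\'e inequality with constant $C$} if
\begin{equation}\label{eq:PI}
\fint_B|\varphi-\varphi_B|\,d\vol\leq Cr\Big(\fint_{B(x,Cr)}|\nabla\varphi|^p\,d\vol\Big)^{1/p}
\end{equation}
for all $\varphi\in C^\infty(M)$, where $\varphi_B$ is the mean of $\varphi$ on $B$. We say that $M$ {\sc supports} this inequality if one constant serves for all balls.
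\end{definition}

When $\Ric\geq0$, the case $p=1$ is due to Buser \cite{Bu}. For exponents $q>n/2$, smallness of a scale-invariant average of $\Ric_-^q$ is a good substitute for a lower bound, by work of Gallot \cite{Ga}, Petersen and Wei \cite{PW}, and Dai, Wei and Zhang \cite{DWZ}. Rose \cite{Ro}, Carron \cite{Ca19}, and Carron, Mondello and Tewodrose \cite{CMT} replaced this with conditions of Kato type, which bound a potential of $\Ric_-$. An $L^{n/2}$ bound implies neither kind of hypothesis. For instance, the function $|x|^{-2}/\log|x|$ on $\{|x|\geq2\}\subset\R^n$ lies in $L^{n/2}$, but its Newtonian potential is infinite.

At the endpoint, some non-collapsing assumption such as \eqref{eq:sob} is needed. The product of a surface with two planar ends and a tiny flat torus has arbitrarily small $\|\Ric_-\|_{L^{n/2}}$, and it supports no $(1,1)$-Poincar\'e inequality.

The closest earlier result is due to Carron \cite{Ca20}. He proved that \eqref{eq:sob} and $\Ric_-\in L^{n/2}$ force Euclidean volume growth. Other endpoint results concern a fixed conformal class \cite{ACT}, or use Ricci flow and require the full curvature tensor to be small in $L^{n/2}$ \cite{CHL}. As far as we know, the Poincar\'e inequality has remained open in Carron's setting, even for $p=2$ and even when the norm is small. We show that the number of ends is the only obstruction.

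\begin{theorem}\label{thm:main}
Suppose that $M$ satisfies the Sobolev inequality and that $\Ric_-\in L^{n/2}(M)$. Then the following conditions are equivalent:
\begin{enumerate}
\item $M$ has exactly one end;
\item $M$ supports a $(1,1)$-Poincar\'e inequality;
\item $M$ supports a $(1,p)$-Poincar\'e inequality for some $p\in[1,n)$;
\item there is $C\geq1$ such that, for all $x,y\in M$ and $t>0$, the heat kernel satisfies
$$
C^{-1}t^{-n/2}e^{-Cd(x,y)^2/t}\leq p_t(x,y)\leq Ct^{-n/2}e^{-d(x,y)^2/(Ct)}.
$$
\end{enumerate}
\end{theorem}

By standard theory \cite{SC,HK}, a one-ended manifold of this kind therefore satisfies the parabolic Harnack inequality and the Euclidean isoperimetric inequality, and its positive harmonic functions are constant.

\subsection{The local problem}

The constants in Theorem \ref{thm:main} depend on $M$. The theorem rests on the following local statement, in which they do not.

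\begin{theorem}\label{thm:local}
Let $S,\Lambda>0$ and $0\leq\kappa<\frac1{n-2}$. There is $C=C(n,S,\Lambda,\kappa)$ with the following property. Suppose that $\Omega=B(x_0,R)$ satisfies the Sobolev inequality with constant $S$, that $\|\Ric_-\|_{L^{n/2}(\Omega)}\leq\Lambda$, and that
\begin{equation}\label{eq:form}
\int\Ric_-\varphi^2\,d\vol\leq\kappa\int|\nabla\varphi|^2\,d\vol\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}
Then for every $0<r\leq R/C$ we have
$$
C^{-1}r^n\leq\vol B(x_0,r)\leq Cr^n,
$$
and $B(x_0,r)$ satisfies the $(1,1)$-Poincar\'e inequality with constant $C$.
\end{theorem}

By H\"older's inequality, \eqref{eq:form} holds whenever $S\|\Ric_-\|_{L^{n/2}(\Omega)}\leq\kappa$. If the hypotheses hold on all of $M$, then the conclusions hold for all balls, with constants that depend only on $n,S,\Lambda,\kappa$.

\subsection{A sharp threshold}

Combining Theorem \ref{thm:main} with a known vanishing argument gives a criterion in terms of a single number.

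\begin{corollary}\label{cor:gap}
Suppose that $M$ satisfies the Sobolev inequality with constant $S$ and that
$$
S\,\|\Ric_-\|_{L^{n/2}(M)}<\frac{n-1}{n-2}.
$$
Then $M$ supports a $(1,1)$-Poincar\'e inequality. For every $n\geq4$, there is a manifold for which equality holds and which supports no $(1,p)$-Poincar\'e inequality with $p<n$.
\end{corollary}

We do not prove that the Poincar\'e constant is uniform between the thresholds $\frac1{n-2}$ and $\frac{n-1}{n-2}$. We also make no claim of sharpness for $n=3$.

\subsection{Methodology: conformal fillings and their obstacles}

Eriksson-Bique and Gong \cite{EG} prove Poincar\'e inequalities on sponges without constructing families of curves. They place the sponge, at each scale, inside a \emph{filling} that is known to support such an inequality. The difference between the two is an \emph{obstacle} of small density. It then suffices to check that obstacles can be avoided at one fixed level, at all scales and locations.

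We follow this scheme, but we enlarge the metric tensor where they enlarge the set. Let $u>0$ solve a Schr\"odinger equation whose potential dominates $\Ric_-$. For a suitable $\gamma>0$, the metric $u^{2\gamma}g$ with the measure $u^{2\gamma}\vol$ has nonnegative Bakry--\'Emery curvature. This time change is taken from \cite{CMT}; see also \cite{St}. Under the Kato-type hypotheses of \cite{CMT} the function $u$ is bounded, so the change is bi-Lipschitz. At the critical exponent there is no such bound.

We therefore normalize $u$ separately on each ball $D$ of the new metric. The tensor $(u/\inf_Du)^{2\gamma}g$ dominates $g$ on $D$, and it is our filling. The obstacle is the set where $u/\inf_Du$ is large. The $L^{n/2}$ bound shows that, at one fixed level, the obstacle is covered by balls whose radii have a small sum. Hence it can conceal neither a shortcut nor a bottleneck. This is stronger than small density, and it lets us reach $p=1$, whereas the filling theorem of \cite{EG} loses a little in the exponent. We use the scheme of \cite{EG}, but none of its theorems.

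Several other ideas are borrowed. The exclusion of shortcuts is modelled on the strong $A_\infty$ weights of David and Semmes \cite{DS} and on their construction from Sobolev functions in \cite{BHS}. The potential estimate for $u$ is of the type introduced by Kilpel\"ainen and Mal\'y \cite{KM}. The passage from remote balls to all balls follows Grigor'yan and Saloff-Coste \cite{GS}.

\subsection{Structure of the paper}

Section \ref{sec:inter} defines conformal fillings and states the two intermediate theorems. Section \ref{sec:fill} proves the first, which says that a filling with thin obstacles yields a Poincar\'e inequality. Section \ref{sec:app} derives the results stated above. Section \ref{sec:obst} proves the second intermediate theorem, which says that our fillings have thin obstacles. It depends only on Section \ref{sec:inter} and Lemma \ref{lem:size}. Two curvature computations are left to Appendix \ref{app}.

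\section{Intermediate results}\label{sec:inter}

\subsection{Notation and basic facts}

The symbols $d$, $B(x,r)$, $\nabla$, $\Delta=\operatorname{div}\nabla$, $\vol$ and $\area$ always refer to $g$. So do $L^q$ norms, and integrals with no measure indicated. We also use a second metric $\tg$, with length distance $\td$, gradient $\tn$ and open balls $D(x,t)$. If $D=D(x,t)$, then $kD=D(x,kt)$.

\begin{remark}[Constants]
The {\sc structural constants} are $n,S,\Lambda,\kappa$, the parameters $\gamma,N$ introduced below, and, where it occurs, the function $\lambda$ of Definition \ref{def:thin}. We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on these, and $a\approx b$ if $a\lesssim b\lesssim a$. In Subsections \ref{sub:ends} and \ref{sub:gap}, constants may also depend on $M$.
\end{remark}

For a measure $\mu=e^{-\psi}\vol_{\tg}$ and a number $N>n$, the Bakry--\'Emery tensor is
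$$
\Ric_N=\Ric_{\tg}+\tn^2\psi-\frac{d\psi\otimes d\psi}{N-n}.
$$
The weighted Laplacian is $L=\Delta_{\tg}-\tg(\tn\psi,\tn\,\cdot\,)$. We use the following standard facts. For (1), see \cite{Qi,WW}. Item (2) follows from the Jacobian comparison behind (1), and (3) follows from (1) and (2) by Moser iteration; see \cite{SC,BB}. All of these arguments are local.

\begin{lemma}\label{lem:facts}
Suppose that $\Ric_N\geq0$, and let $D=D(x,t)$ be a ball such that $10D$ has compact closure. The following hold with $C=C(N)$.
\begin{enumerate}
\item We have $L\,\td(x,\cdot)\leq(N-1)/\td(x,\cdot)$ weakly on $10D\setminus\{x\}$, and $s^{-N}\mu(D(x,s))$ is nonincreasing for $0<s\leq10t$.
\item For smooth $w$,
$$
\int_D|w-w_D|\,d\mu\leq Ct\int_{2D}|\tn w|\,d\mu,
$$
where $w_D$ is the $\mu$-mean. By approximation, the same holds for $w$ of bounded variation, with the total variation on the right.
\item If $v\geq0$ is $L$-superharmonic on $2D$, then $\fint_Dv\,d\mu\leq C\inf_Dv$. If $v\geq 0$ is $L$-harmonic on $2D$, then $\sup_Dv\leq C\inf_Dv$.
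\end{enumerate}
\end{lemma}

\subsection{Poincar\'e inequalities via conformal fillings}

Fix a ball $\Omega=B(x_0,R)$ that satisfies \eqref{eq:sob}. Then $\Omega\neq M$, because otherwise $M$ would be compact and \eqref{eq:sob} would fail for constants.

\begin{definition}\label{def:fill}
Let $0<\gamma<1$ and $N>n$. A {\sc conformal filling} of $\Omega$ with parameters $(\gamma,N)$ is a smooth function $u>0$ on $\Omega$ such that $\Delta u\leq0$ and such that
$$
\tg=u^{2\gamma}g,\qquad\mu=u^{2\gamma}\vol
$$
satisfy $\Ric_N\geq0$ on $\Omega$.
\end{definition}

Here $\psi=(n-2)\gamma\log u$, and
\begin{equation}\label{eq:energy}
|\tn\varphi|^2\,d\mu=|\nabla\varphi|^2\,d\vol,\qquad L=u^{-2\gamma}\Delta.
\end{equation}
In particular, the two geometries have the same harmonic and superharmonic functions. Put
$$
T=\td\big(x_0,\Omega\setminus B(x_0,R/2)\big)\in(0,\infty).
$$
The ball $D(x_0,T)$ lies in $B(x_0,R/2)$, so it has compact closure in $\Omega$. We call $D(x,t)$ {\sc $k$-deep} if $\td(x_0,x)+kt\leq T$. Lemma \ref{lem:facts} applies to every $10$-deep ball.

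For a ball $D=D(x,t)$, define
$$
m(D)=\inf_Du,\qquad\varrho(D)=t\,m(D)^{-\gamma}.
$$
Thus $\varrho(D)$ is the radius of $D$ in the rescaled metric $(u/m(D))^{2\gamma}g$.

\begin{definition}\label{def:thin}
The {\sc obstacle} of $D$ at level $\lambda$ is the compact set
$$
O(D,\lambda)=\{y\in\overline D:\ u(y)\geq\lambda\,m(D)\}.
$$
The filling has {\sc thin obstacles} if there is a function $\lambda\colon(0,1)\to[1,\infty)$ with the following property. For each $\delta\in(0,1)$ and each $10^3$-deep ball $D=D(x,t)$, the set $O(D,\lambda(\delta))$ is covered by finitely many balls $D(y_i,t_i)$ with $y_i\in\overline D$ and $\sum_it_i\leq\delta t$.
\end{definition}

\begin{example}
If $\Ric\geq0$, then $u=1$ is a filling. If a filling satisfies $1\leq u\leq A$, as happens under Kato-type hypotheses, then its obstacles are empty at every level above $A$. The definition is designed for fillings that satisfy no such bound.
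\end{example}

\begin{theorem}\label{thm:fill}
Suppose that $\Omega$ satisfies \eqref{eq:sob} and has a conformal filling with thin obstacles. Then the conclusions of Theorem \ref{thm:local} hold, with $C$ depending only on $n,S,\gamma,N$ and the function $\lambda$.
\end{theorem}

The proof uses $\lambda(\delta)$ for only two values of $\delta$, both of them structural.

\subsection{Thin obstacles via the critical norm}

The second intermediate theorem is where the exponent $n/2$ enters.

\begin{theorem}\label{thm:thin}
Let $0\leq\kappa'<\gamma<\frac1{n-2}$. Suppose that $\Omega$ satisfies \eqref{eq:sob}, and let $W\geq0$ be a smooth function such that
\begin{equation}\label{eq:W}
\|W\|_{L^{n/2}(\Omega)}\leq\Lambda+1,\qquad\int W\varphi^2\leq\kappa'\int|\nabla\varphi|^2\quad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}
If $u$ is a conformal filling with parameters $(\gamma,N)$ and
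\begin{equation}\label{eq:u}
\gamma\Delta u+Wu=0\quad\text{in }\Omega,
\end{equation}
then $u$ has thin obstacles. The function $\lambda$ depends only on $n,S,\Lambda,\kappa',\gamma,N$.
\end{theorem}

Theorem \ref{thm:local} will be proved in three stages.
\begin{enumerate}
\item We solve \eqref{eq:u} with $W\geq\Ric_-$, and check that the solution is a filling.
\item Theorem \ref{thm:thin} shows that its obstacles are thin.
\item Theorem \ref{thm:fill} transfers the Poincar\'e inequality from the filling to $g$.
\end{enumerate}

\section{Proof that thin obstacles give Poincar\'e inequalities}\label{sec:fill}

\subsection{First geometric properties}

The two lemmas of this subsection hold for every conformal filling, whether or not its obstacles are thin.

\begin{lemma}\label{lem:size}
Let $D=D(x,t)$ be $100$-deep. Then:
\begin{enumerate}
\item $m(10D)\leq m(D)\lesssim m(10D)$;
\item $D\subset B(x,\varrho(D))$;
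\item $\mu(D)\approx m(D)^{2\gamma}\vol(D)$ and $\vol(D)\approx\varrho(D)^n$. In particular,
$$
\mu(D)\approx t^n\,m(D)^{-(n-2)\gamma}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=m(D)$ and $\varrho=\varrho(D)$. By Lemma \ref{lem:facts},
$$
m\leq\fint_Du\,d\mu\lesssim\fint_{10D}u\,d\mu\lesssim m(10D)\leq m.
$$
This proves (1). A minimizing $\tg$-geodesic from $x$ to a point of $D$ stays in $D$, so its $g$-length is less than $tm^{-\gamma}$. This proves (2).

We have $u\geq m$ on $D$. By the last display and Chebyshev's inequality, $u\lesssim m$ on a subset of $D$ with $\mu$-measure at least $\mu(D)/2$. Since $\vol=u^{-2\gamma}\mu$, it follows that $\vol(D)\approx m^{-2\gamma}\mu(D)$.

Apply \eqref{eq:sob} and \eqref{eq:energy} to $\eta=\min\{1,(2-\td(x,\cdot)/t)_+\}$. This gives
$$
\vol(D)^{1-2/n}\leq St^{-2}\mu(2D)\lesssim\varrho^{-2}\vol(D),
$$
so $\vol(D)\gtrsim\varrho^n$.

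For the reverse inequality, choose $y\in D$ with $u(y)\leq2m$. Then $D\subset D(y,2t)\subset3D$. Lemma \ref{lem:polar}, applied at $y$ with $\psi=(n-2)\gamma\log u$, gives
$$
\mu(D)\lesssim t^n\,u(y)^{(n-2)\gamma}\,m(3D)^{-2(n-2)\gamma}\lesssim t^nm^{-(n-2)\gamma}.
$$
Hence $\vol(D)\lesssim t^nm^{-n\gamma}=\varrho^n$.
\end{proof}

The next lemma shows that the deep balls reach up to the scale of $\Omega$.

\begin{lemma}\label{lem:top}
Let $t_0=10^{-4}T$. Then $\varrho(D(x_0,t_0))\gtrsim R$.
\end{lemma}

\begin{proof}
Put $m_0=m(D(x_0,t_0))$ and $s=\td(x_0,\cdot)$. By Lemma \ref{lem:facts}(1), the function
$$
h=\frac{s^{2-N}-T^{2-N}}{t_0^{2-N}-T^{2-N}}
$$
is weakly subharmonic on $\{t_0<s<T\}$. It equals $1$ where $s=t_0$ and $0$ where $s=T$. The maximum principle gives $u\geq m_0h$ on this annulus. By convexity, $s^{2-N}-T^{2-N}\geq(N-2)T^{1-N}(T-s)$. Therefore
$$
u\gtrsim m_0(1-s/T)\quad\text{on }D(x_0,T).
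$$
There is a minimizing $\tg$-geodesic of $\tg$-length $T$ from $x_0$ to $\Omega\setminus B(x_0,R/2)$. Its $g$-length is at least $R/2$. Since $\gamma<1$,
$$
R\lesssim m_0^{-\gamma}\int_0^T(1-s/T)^{-\gamma}\,ds\lesssim t_0m_0^{-\gamma}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:fill}}

We show first that curves, and then that separating hypersurfaces, have a definite portion outside the obstacle. A covering argument then passes from one density to all densities.

\medskip
\textbf{Step 1: No shortcuts.} We claim that there is a structural $c_0\in(0,1]$ such that every $10^3$-deep ball $D=D(x,t)$ satisfies
\begin{equation}\label{eq:balls}
B(x,c_0\varrho(D))\subset D\subset B(x,\varrho(D)).
\end{equation}
Only the first inclusion is new. Let $\lambda=\lambda(1/4)$, and cover $O(D,\lambda)$ by balls $D(y_i,t_i)$ with $\sum t_i\leq t/4$. Consider a rectifiable curve in $M$ that starts at $x$ and leaves $D$, and stop it at its first exit.

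The function $\td(x,\cdot)$ is $1$-Lipschitz for $\tg$ and maps this curve onto $[0,t]$. It maps the balls $D(y_i,t_i)$ into intervals of total length at most $t/2$. So the part of the curve outside these balls has $\tg$-length at least $t/2$. On that part $u<\lambda m(D)$. The $g$-length of the curve is thus at least $\frac12\lambda^{-\gamma}\varrho(D)$, which proves \eqref{eq:balls}.

\medskip
\textbf{Step 2: No bottlenecks at a fixed density.} Fix $a\in(0,\frac12]$. Let $E\subset\Omega$ be open with smooth boundary in $\Omega$. Let $D=D(x,t)$ be a $2000$-deep ball such that
$$
a\,\mu(D)\leq\mu(E\cap D)\leq(1-a)\,\mu(D).
$$
We claim that
\begin{equation}\label{eq:onelevel}
\area(\partial E\cap2D)\geq c(a)\,\varrho(D)^{n-1},
\end{equation}
where $c(a)>0$ depends only on $a$ and the structural constants.

Let $\delta\in(0,1)$, to be chosen below. Cover $O(2D,\lambda(\delta))$ by finitely many balls $D_i=D(y_i,t_i)$, with $y_i\in\overline{2D}$ and $\sum t_i\leq2\delta t$. Since $2D_i\subset6D$, we have $m(2D_i)\gtrsim m(D)$. Lemma \ref{lem:size}(3) then gives
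$$
\mu(2D_i)\lesssim(t_i/t)^n\mu(D).
$$
Define
$$
\eta=\min_i\,\min\big\{1,\,(\td(y_i,\cdot)/t_i-1)_+\big\},
$$
with $\eta=1$ if there are no balls. This Lipschitz function vanishes on the obstacle and equals $1$ outside $\bigcup2D_i$. Moreover,
$$
\mu(\{\eta<1\})\lesssim\delta\mu(D),\qquad t\int|\tn\eta|\,d\mu\leq\sum_i\frac t{t_i}\,\mu(2D_i)\lesssim\delta\mu(D).
$$

If $\delta$ is small in terms of $a$, then $w=\eta1_E$ takes each of the values $0$ and $1$ on a subset of $D$ with $\mu$-measure at least $a\mu(D)/2$. The perimeter measure of $E$ for the pair $(\tg,\mu)$ is $u^\gamma\area|_{\partial E}$. Lemma \ref{lem:facts}(2) therefore gives
$$
\frac a2\,\mu(D)\leq\int_D|w-w_D|\,d\mu\leq C\delta\mu(D)+Ct\int_{\partial E\cap2D}\eta\,u^\gamma\,d\area.
$$
Fix $\delta$ so that also $C\delta\leq a/4$. At the points of $2D$ where $\eta>0$, we have $u<\lambda(\delta)m(D)$. Hence
$$
\area(\partial E\cap2D)\gtrsim a\,\lambda(\delta)^{-\gamma}\,\frac{\mu(D)}{t\,m(D)^{\gamma}}\approx a\,\lambda(\delta)^{-\gamma}\varrho(D)^{n-1}.
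$$
This is \eqref{eq:onelevel}.

\medskip
\textbf{Step 3: All densities.} Let $D=D(x_0,t)$ with $t\leq t_0$, so that $D$ is $10^4$-deep. Let $E\subset\Omega$ be open with smooth boundary in $\Omega$, and suppose that $\vol(E\cap D)\leq\frac12\vol(D)$. We claim that
\begin{equation}\label{eq:iso}
\vol(E\cap D)\lesssim\varrho(D)\,\area(\partial E\cap5D).
\end{equation}

By Lemma \ref{lem:size} and doubling,
$$
\mu(D\setminus E)\geq\tfrac12m(D)^{2\gamma}\vol(D)\gtrsim\mu(3D).
$$
For $y\in E\cap D$, we have $D\subset D(y,2t)\subset3D$. So there is a structural $a\in(0,\frac12]$ such that the ratio
$$
\mu(E\cap D(y,s))/\mu(D(y,s))
$$
is at most $1-a$ when $s=2t$. This ratio is continuous in $s$ and equals $1$ for small $s$. Choose $s_y\leq2t$ at which it equals $1-a$.

By the $5r$-covering lemma, there are points $y_i$ and radii $s_i=s_{y_i}$ such that the balls $D(y_i,2s_i)\subset5D$ are disjoint and the balls $D(y_i,10s_i)$ cover $E\cap D$. Put $\varrho_i=\varrho(D(y_i,s_i))$. Since $D(y_i,s_i)\subset3D$, we have $\varrho_i\lesssim\varrho(D)$. Lemma \ref{lem:size} and \eqref{eq:onelevel} now give
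$$
\vol(E\cap D)\lesssim\sum_i\varrho_i^n\lesssim\varrho(D)\sum_i\varrho_i^{n-1}\lesssim\varrho(D)\,\area(\partial E\cap5D).
$$

Next let $\varphi\in C^\infty(M)$, and let $b$ be a median of $\varphi$ on $D$ with respect to $\vol$. Apply \eqref{eq:iso} to $\{\varphi>\tau\}\cap\Omega$ for regular values $\tau>b$, and to $\{\varphi<\tau\}\cap\Omega$ for regular values $\tau<b$. Integrating in $\tau$ and using the coarea formula, we obtain
\begin{equation}\label{eq:PID}
\int_D|\varphi-b|\lesssim\varrho(D)\int_{5D}|\nabla\varphi|.
\end{equation}

\medskip
\textbf{Step 4: Return to geodesic balls.} The function $t\mapsto\varrho(D(x_0,t))$ is continuous and increasing on $(0,t_0]$, and it tends to $0$ as $t\to0$. By Lemma \ref{lem:top}, if $r/R$ is less than a structural constant, then there are $t',t\leq t_0$ such that $D'=D(x_0,t')$ and $D=D(x_0,t)$ satisfy
$$
\varrho(D')=r=c_0\varrho(D).
$$
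By \eqref{eq:balls} and Lemma \ref{lem:size},
$$
D'\subset B(x_0,r)\subset D,\qquad5D\subset B(x_0,Cr).
$$
Lemma \ref{lem:size}(3) gives $\vol B(x_0,r)\approx r^n$. After decreasing the bound on $r/R$, the same estimate holds for $B(x_0,Cr)$. Inequality \eqref{eq:PID} then gives \eqref{eq:PI} with $p=1$. \qed

\section{Application: manifolds with Ricci curvature in $L^{n/2}$}\label{sec:app}

\subsection{Constructing the filling}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $\gamma=\frac12(\kappa+\frac1{n-2})$ and $\kappa'=\frac12(\kappa+\gamma)$. Then $\kappa<\kappa'<\gamma<\frac1{n-2}\leq1$. Define $N>n$ by
\begin{equation}\label{eq:N}
(n-2)+\frac{(n-2)^2}{N-n}=\frac1\gamma.
\end{equation}

The function $\Ric_-$ is continuous and $\overline\Omega$ is compact. Choose a smooth $W$ with $\Ric_-\leq W\leq\Ric_-+\epsilon$ on $\overline\Omega$. By \eqref{eq:sob},
$$
\int\varphi^2\leq S\vol(\Omega)^{2/n}\int|\nabla\varphi|^2\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
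$$
So \eqref{eq:W} holds when $\epsilon$ is small.

The form $\gamma\int|\nabla v|^2-\int Wv^2$ is coercive on $H^1_0(\Omega)$. Hence there is $v\in H^1_0(\Omega)$ with $-\gamma\Delta v-Wv=W$. Testing with the negative part of $v$ shows that $v\geq0$. Thus $u=1+v$ is a positive solution of \eqref{eq:u}. It is smooth in $\Omega$ and superharmonic.

The function $f=\gamma\log u$ satisfies $-\Delta f=W+|\nabla f|^2/\gamma$. By Lemma \ref{lem:time} and \eqref{eq:N},
$$
\Ric_N=\Ric+Wg+\frac1\gamma\big(|\nabla f|^2g-df\otimes df\big)\geq0.
$$
So $u$ is a conformal filling. Its obstacles are thin by Theorem \ref{thm:thin}, and Theorem \ref{thm:fill} completes the proof.
\end{proof}

\subsection{Manifolds with one end}\label{sub:ends}

For the rest of this section, $M$ satisfies \eqref{eq:sob} and $\Ric_-\in L^{n/2}(M)$. In particular, $M$ is noncompact. Fix $o\in M$ and write $|x|=d(o,x)$. We use two known volume bounds. The first is a standard consequence of \eqref{eq:sob}; see \cite{SC}. The second is Carron's theorem.

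\begin{theorem}[\cite{SC,Ca20}]\label{thm:carron}
Let $M$ be a complete manifold of dimension $n\geq3$ that satisfies \eqref{eq:sob}. Then there is $c>0$ such that $\vol B(x,r)\geq cr^n$ for all $x\in M$ and $r>0$. If in addition $\Ric_-\in L^{n/2}(M)$, then there is $\theta<\infty$ such that $\vol B(o,r)\leq\theta r^n$ for all $r>0$.
\end{theorem}

We also need some facts about the space $\mathcal H$ of closed and co-closed $1$-forms in $L^2$. They are well known \cite{Ca99,LW}, and we recall the short arguments.

Let $\dot H$ be the completion of $C_c^\infty(M)$ in the norm $\|\nabla\varphi\|_{L^2}$. It embeds in $L^{2^*}$. Given a smooth, closed, compactly supported $1$-form $\alpha$, let $\varphi\in\dot H$ minimize $\|\alpha-d\varphi\|_{L^2}$. Then $\varphi$ is smooth and $\alpha-d\varphi\in\mathcal H$. We call this form the {\sc harmonic part} of $\alpha$. It has the same periods as $\alpha$.

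Let $\omega\in\mathcal H$, $\frac{n-2}{n-1}\leq a\leq1$ and $\epsilon>0$. The Bochner formula and the refined Kato inequality $|\nabla\omega|^2\geq\frac n{n-1}|\nabla|\omega||^2$ show that $w=(|\omega|^2+\epsilon)^{a/2}$ satisfies $\Delta w\geq-a\Ric_-w$. Multiply by $\eta^2w$, where $\eta$ is Lipschitz with compact support. Then apply \eqref{eq:sob} and let $\epsilon\to0$. The result is
\begin{equation}\label{eq:bochner}
\big(1-aS\|\Ric_-\|_{L^{n/2}(\operatorname{supp}\eta)}\big)\,\big\|\eta|\omega|^a\big\|_{L^{2^*}}^2\leq S\int|\nabla\eta|^2|\omega|^{2a}.
\end{equation}

Fix $R_0\geq1$ so large that
\begin{equation}\label{eq:tail}
S\,\|\Ric_-\|_{L^{n/2}(M\setminus B(o,R_0))}\leq\frac1{2(n-2)}.
\end{equation}
Use \eqref{eq:bochner} with $a=1$ and $\eta=\min\{1,(|x|-R_0)_+\}$, cut off at infinity. This is permitted because $\omega\in L^2$. We obtain
$$
\|\omega\|_{L^2(B(o,R_0+2))}\lesssim\|\omega\|_{L^2(B(o,R_0+1))},
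$$
and the right side vanishes only for $\omega=0$. By interior elliptic estimates, the unit ball of $\mathcal H$ in the norm on the right is precompact. Hence $\dim\mathcal H<\infty$.

\begin{lemma}\label{lem:annuli}
Suppose that $M$ has one end. Then there is $A>4$ such that, for all large $r$, the sphere $\{|x|=Ar\}$ lies in a single component of the annulus $\{r<|x|<2Ar\}$.
\end{lemma}

\begin{proof}
Suppose that a bounded component $F$ of $\{|x|>2r\}$ contains a point $z$ with $|z|\geq Ar$. The function
$$
\varphi=1_F\min\{1,(|x|-2r)/r\}
$$
is Lipschitz with compact support, and it equals $1$ on $B(z,(A-3)r)$. By \eqref{eq:sob} and Theorem \ref{thm:carron},
$$
\big(c(A-3)^nr^n\big)^{1-2/n}\leq S\theta\,3^nr^{n-2}.
$$
Fix $A$ so large that this is false. Since $M$ has one end, any two points with $|x|=Ar$ can then be joined inside $\{|x|>2r\}$.

Now suppose that the conclusion fails along a sequence $r_i\to\infty$. Choose $x_i,y_i$ with $|x_i|=|y_i|=Ar_i$ that lie in different components of $\{r_i<|x|<2Ar_i\}$. Let $\chi_i$ be smooth, equal to $0$ on $\{|x|\leq4r_i/3\}$ and to $1$ on $\{|x|\geq5r_i/3\}$. Let $\alpha_i=d\chi_i$ on the component containing $x_i$, and let $\alpha_i=0$ elsewhere. This form is smooth, closed and compactly supported.

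Let $\ell_i$ be a loop that follows a minimizing geodesic from $o$ to $x_i$, then a path to $y_i$ inside $\{|x|>2r_i\}$, and then a minimizing geodesic back to $o$. Only the first piece contributes to the period, so $\int_{\ell_i}\alpha_i=1$. After passing to a subsequence, $\ell_i\subset B(o,r_j)$ for $j>i$, and so $\int_{\ell_i}\alpha_j=0$ for $j>i$. The harmonic parts of the $\alpha_i$ are therefore linearly independent. This contradicts $\dim\mathcal H<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $|x|\geq2R_0$. By \eqref{eq:tail}, Theorem \ref{thm:local} applies to $B(x,|x|/2)$ with constants independent of $x$. Let $C_0$ be the resulting constant, and put $\epsilon=1/(2C_0)$. Call $B(x,s)$ {\sc remote} if $|x|\geq2R_0$ and $s\leq\epsilon|x|$. Remote balls have volume comparable to $s^n$. They satisfy the $(1,1)$-Poincar\'e inequality with constant $C_0$, and the dilated ball lies in $B(x,|x|/2)$.

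If $B(x,s)$ is not remote and $s\geq1$, then $|x|\lesssim s$. If it is not remote and $s<1$, then $x$ lies in a fixed compact set. Together with Theorem \ref{thm:carron}, this shows that $\vol B(x,s)\approx s^n$ for all balls. It also shows that (2) need only be proved for large balls centered at $o$.

\medskip
\emph{$(1)\Rightarrow(2)$.} Let $r$ be large, and put
$$
Y(r)=\{r\leq|x|<4r\},\qquad Z(r)=\{r/A<|x|<4r\}.
$$
Any two points of $Y(r)$ can be joined inside $Z(r)$. Indeed, move each of them along a minimizing geodesic toward $o$ until $|x|=r$, and then apply Lemma \ref{lem:annuli} with $r/A$ in place of $r$.

Put $s=\epsilon r/(3A)$ and take a maximal $s$-separated subset $\{z_k\}$ of $Z(r)$. By the volume bounds, its cardinality is bounded independently of $r$. The balls $B(z_k,s)$ cover $Z(r)$, and the balls $B(z_k,3s)$ are remote. If $B(z_k,s)$ meets $B(z_l,s)$, then both lie in $B(z_k,3s)$. The means of a smooth function $\varphi$ on these two balls then differ by at most $Cr^{1-n}I(r)$, where
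$$
I(r)=\int_{\{r/(2A)<|x|<6r\}}|\nabla\varphi|.
$$
Chaining along paths in $Z(r)$ gives a number $b(r)$ such that
\begin{equation}\label{eq:annulus}
\int_{Y(r)}|\varphi-b(r)|\lesssim rI(r).
\end{equation}

Fix $r_0$ large and put $r_j=2^jr_0$. For $j\geq1$, let $Y_j=Y(r_j)$, $I_j=I(r_j)$ and $b_j=b(r_j)$. Let $Y_0=B(o,4r_0)$ and $I_0=\int_{B(o,6r_0)}|\nabla\varphi|$. By compactness and connectedness, $\int_{Y_0}|\varphi-b_0|\lesssim r_0I_0$ for some number $b_0$.

The set $Y_j\cap Y_{j+1}$ contains a ball of radius $r_j$. So \eqref{eq:annulus} gives
$$
|b_j-b_{j+1}|\lesssim r_j^{1-n}(I_j+I_{j+1}).
$$
Summing over $j\leq J$, we find
$$
\int_{B(o,4r_J)}|\varphi-b_J|\lesssim\sum_{j\leq J}\ r_j^n\sum_{j\leq i\leq J}r_i^{1-n}I_i\lesssim\sum_{i\leq J}r_iI_i\lesssim r_J\int_{B(o,6r_J)}|\nabla\varphi|.
$$
The last step uses the bounded overlap of the regions that define the $I_i$. This proves (2).

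\medskip
\emph{$(2)\Rightarrow(4)\Rightarrow(3)$.} Under volume doubling, the $(1,1)$-Poincar\'e inequality implies the $L^2$ Poincar\'e inequality \cite{HK}. By the theorem of Grigor'yan and Saloff-Coste, doubling and the $L^2$ Poincar\'e inequality together are equivalent to two-sided Gaussian bounds \cite[Chapter 5]{SC}. Since balls have volume comparable to $r^n$, these bounds take the form (4). Thus (2) implies (4), and (4) implies (3) with $p=2<n$.

\medskip
\emph{$(3)\Rightarrow(1)$.} Suppose that the complement of some closed ball has two unbounded components. Choose a smooth $\chi$, with $d\chi$ compactly supported, which outside a compact set equals $1$ on one component and $0$ on the other. For large $r$, each of the sets $\{\chi=0\}$ and $\{\chi=1\}$ contains a ball of radius $r/4$ inside $B(o,r)$. Apply \eqref{eq:PI} to $\chi$ on $B(o,r)$. The left side is bounded below, while the right side is $O(r^{1-n/p})$. This is impossible for $p<n$.
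\end{proof}

\subsection{The threshold and its sharpness}\label{sub:gap}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Use \eqref{eq:bochner} with $a=\frac{n-2}{n-1}$ and $\eta=\min\{1,(2-|x|/r)_+\}$. By hypothesis, the factor on the left is bounded below by a positive constant. By H\"older's inequality and Theorem \ref{thm:carron}, the right side is at most
$$
Sr^{-2}\|\omega\|_{L^2}^{2a}\big(\theta(2r)^n\big)^{1/(n-1)}.
$$
This tends to $0$ as $r\to\infty$, because $n\geq3$. Hence $\mathcal H=\{0\}$.

Suppose that $M$ has more than one end, and take $\chi$ as in the last proof. The harmonic part of $d\chi$ vanishes, so $\chi$ differs from a function in $L^{2^*}$ by a constant. This is impossible, since $\{\chi=0\}$ and $\{\chi=1\}$ both have infinite volume. So $M$ has one end, and Theorem \ref{thm:main} applies.

For sharpness, let $n\geq4$ and consider $\R\times\mathbb S^{n-1}$ with the complete metric
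$$
g=ds^2+h(s)^2g_{\mathbb S^{n-1}},\qquad h(s)=\sqrt{1+s^2}.
$$
Its Ricci eigenvalues are $-(n-1)h^{-4}$ in the radial direction and $(n-3)h^{-4}$ in the others. The substitution $s=\tan\vartheta$ identifies $h^{-4}g$ with the round metric on the unit sphere $\mathbb S^n$ minus two poles. Writing $\sigma$ for the volume of $\mathbb S^n$, we get
$$
\|\Ric_-\|_{L^{n/2}}=(n-1)\sigma^{2/n}.
$$
Also $\Delta h^{2-n}=-(n-2)h^{-4}h^{2-n}$. So for a compactly supported $\varphi=h^{2-n}w$,
$$
\int|\nabla\varphi|^2=\int_{\mathbb S^n}\big(|\nabla w|^2+(n-2)w^2\big),\qquad\int|\varphi|^{2^*}=\int_{\mathbb S^n}|w|^{2^*}.
$$
The sharp Sobolev inequality on the sphere \cite{Au} states that
$$
\sigma^{2/n}\|w\|_{L^{2^*}(\mathbb S^n)}^2\leq\int_{\mathbb S^n}\Big(\frac4{n(n-2)}|\nabla w|^2+w^2\Big).
$$
Since $n\geq4$, inequality \eqref{eq:sob} holds with $S^{-1}=(n-2)\sigma^{2/n}$. Thus $S\|\Ric_-\|_{L^{n/2}}=\frac{n-1}{n-2}$. The manifold has two ends, so condition (3) of Theorem \ref{thm:main} fails.
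\end{proof}

\section{General estimates for obstacles}\label{sec:obst}

Throughout this section we assume the hypotheses of Theorem \ref{thm:thin}, and we count $\kappa'$ among the structural constants. Define a measure on $\Omega$ by
$$
\nu=W^{n/2}\vol,\qquad\text{so that}\quad\nu(\Omega)\leq\Lambda_1:=(\Lambda+1)^{n/2}.
$$
We first improve the integrability of $u$ beyond what superharmonicity alone provides.

\begin{lemma}\label{lem:integr}
If $D=D(x,t)$ is $200$-deep, then
$$
\Big(\fint_Du^{2^*}\,d\vol\Big)^{1/2^*}\lesssim m(D).
$$
\end{lemma}

\begin{proof}
Let $\zeta$ be Lipschitz with compact support in $\Omega$. Testing \eqref{eq:u} with $\zeta^2u$ gives
$$
\int|\nabla(\zeta u)|^2=\int u^2|\nabla\zeta|^2+\frac1\gamma\int W(\zeta u)^2.
$$
Since $\kappa'<\gamma$, the last term can be absorbed by \eqref{eq:W}. With \eqref{eq:sob} and \eqref{eq:energy}, we obtain
$$
\|\zeta u\|_{L^{2^*}}^2\lesssim\int u^2|\tn\zeta|^2\,d\mu.
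$$

Put $\beta=(2^*-1-2\gamma)^{-1}$, so that
$$
2+2\gamma=2^*\beta+(1+2\gamma)(1-\beta).
$$
The condition $\gamma<\frac1{n-2}$ says exactly that $2^*\beta<2$. In particular, $0<\beta<1$. Fix an integer $k$ with $2k-2\geq2^*\beta k$. Take $\zeta=\eta^k$, where $\eta=\min\{1,(2-\td(x,\cdot)/t)_+\}$, and put
$$
U=\frac u{m(2D)},\qquad X=\fint_{2D}(U\eta^k)^{2^*}\,d\vol<\infty.
$$
Recall that $d\mu=m(2D)^{2\gamma}U^{2\gamma}\,d\vol$ and that $\vol(2D)\approx\varrho(2D)^n$. The inequality above and H\"older's inequality give
$$
X^{2/2^*}\lesssim\fint_{2D}U^{2+2\gamma}\eta^{2k-2}\,d\vol\leq X^\beta\Big(\fint_{2D}U^{1+2\gamma}\,d\vol\Big)^{1-\beta}.
$$
By Lemma \ref{lem:size}(3), the last average is comparable to $\fint_{2D}U\,d\mu$. This is bounded by Lemma \ref{lem:facts}(3). Since $\beta<2/2^*$, we conclude that $X\lesssim1$. The claim follows, because $\vol(2D)\approx\vol(D)$ and $m(2D)\leq m(D)$.
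\end{proof}

The next lemma bounds $u$ at a point by the mass of $\nu$ near that point.

\begin{lemma}\label{lem:potential}
Let $D(y,s)$ be $200$-deep, and put $D_j=D(y,2^{-j}s)$. Then
$$
u(y)\lesssim m(D_0)+u(y)\sum_{j\geq0}\nu(D_j)^{2/n}.
$$
\end{lemma}

\begin{proof}
Let $h_j$ be the harmonic function on $D_j$ with $v_j:=u-h_j\in H^1_0(D_j)$. Since $u$ is superharmonic, the comparison principle gives
$$
\inf_{D_j}u\leq h_j\leq u\ \text{ on }D_j,\qquad h_j\leq h_{j+1}\ \text{ on }D_{j+1}.
$$
In particular, $h_j(y)\to u(y)$ as $j\to\infty$.

By \eqref{eq:sob}, \eqref{eq:u} and H\"older's inequality,
$$
\|v_j\|_{L^{2^*}(D_j)}^2\leq S\int_{D_j}|\nabla v_j|^2=\frac S\gamma\int_{D_j}Wuv_j\leq\frac S\gamma\,\nu(D_j)^{2/n}\|u\|_{L^{2^*}(D_j)}\|v_j\|_{L^{2^*}(D_j)}.
$$
Lemma \ref{lem:integr} therefore yields
$$
\fint_{D_j}v_j\,d\vol\lesssim\nu(D_j)^{2/n}m(D_j)\leq\nu(D_j)^{2/n}u(y).
$$

On $D_{j+1}$, the function $h_{j+1}-h_j$ is harmonic and lies between $0$ and $v_j$. We also have $\vol(D_{j+2})\approx\vol(D_j)$. By the Harnack inequality,
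$$
h_{j+1}(y)-h_j(y)\lesssim\inf_{D_{j+2}}(h_{j+1}-h_j)\leq\fint_{D_{j+2}}v_j\,d\vol\lesssim\nu(D_j)^{2/n}u(y).
$$
Similarly, $h_0(y)\lesssim\inf_{D_1}h_0\leq m(D_1)\lesssim m(D_0)$. Summing over $j$ proves the lemma.
\end{proof}

At an arbitrary point, the series in Lemma \ref{lem:potential} admits no structural bound. The final argument shows that it does admit one outside a set of small one-dimensional content.

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Let $D=D(x,t)$ be $10^3$-deep, let $\delta\in(0,1)$, and put $K=5\Lambda_1/\delta$. Call a point $y\in\overline D$ {\sc heavy} if
$$
\nu(D(y,s))>Ks/t\quad\text{for some }s\in(0,t].
$$
By the $5r$-covering lemma, there are disjoint balls $D(y_i,s_i)$ with this property such that the balls $D(y_i,5s_i)$ cover all heavy points. Their radii satisfy
$$
\sum_i5s_i\leq\frac{5t}K\,\nu(\Omega)\leq\delta t.
$$

Suppose that $y\in\overline D$ is not heavy. Then $\nu(D(y,2^{-j}t))\leq K2^{-j}$ for all $j\geq0$. For $J\geq0$, Lemma \ref{lem:potential} applied to $D(y,2^{-J}t)$ gives
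$$
u(y)\leq C\,m(D(y,2^{-J}t))+CK^{2/n}u(y)\sum_{j\geq J}2^{-2j/n}.
$$
Choose $J$, depending only on $\delta$ and the structural constants, so that the last term is at most $u(y)/2$. We have $D\subset D(y,10t)$, so repeated use of Lemma \ref{lem:size}(1) gives
$$
m(D(y,2^{-J}t))\leq C^{J+1}m(D(y,10t))\leq C^{J+1}m(D).
$$
Hence $u(y)<\lambda(\delta)\,m(D)$, for a number $\lambda(\delta)\geq1$ that depends only on $\delta$ and the structural constants.

Every point of $O(D,\lambda(\delta))$ is therefore heavy. This set is compact, so finitely many of the balls $D(y_i,5s_i)$ cover it.
\end{proof}

\appendix
\section{Two curvature computations}\label{app}

Both computations are known. The first is the time-change formula of \cite{St,CMT}. The second comes from the mean curvature comparison of \cite{WW}; see also \cite{MW}.

\begin{lemma}\label{lem:time}
Let $f$ be smooth, $\tg=e^{2f}g$ and $\mu=e^{2f}\vol$. Then the Bakry--\'Emery tensor of $(\tg,\mu)$ is
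$$
\Ric_N=\Ric-(\Delta f)\,g-\Big(n-2+\frac{(n-2)^2}{N-n}\Big)\,df\otimes df.
$$
\end{lemma}

\begin{proof}
We have $\mu=e^{-\psi}\vol_{\tg}$ with $\psi=(n-2)f$. The conformal transformation rules are
\begin{align*}
\Ric_{\tg}&=\Ric-(n-2)(\nabla^2f-df\otimes df)-\big(\Delta f+(n-2)|\nabla f|^2\big)g,\\
\tn^2f&=\nabla^2f-2\,df\otimes df+|\nabla f|^2g.
\end{align*}
Substitute these into the definition of $\Ric_N$. The Hessian terms cancel, and so do the multiples of $|\nabla f|^2g$.
\end{proof}

\begin{lemma}\label{lem:polar}
Let $\mu=e^{-\psi}\vol_{\tg}$. Suppose that $D(y,t)$ has compact closure and that $\Ric_{\tg}+\tn^2\psi\geq0$ on it, as is the case when $\Ric_N\geq0$. Then
$$
\mu(D(y,t))\leq\omega_nt^n\exp\Big(\psi(y)-2\inf_{D(y,t)}\psi\Big),
$$
where $\omega_n$ is the volume of the unit ball in $\R^n$.
\end{lemma}

\begin{proof}
Work along a unit speed geodesic from $y$, before its cut point. Let $J(s)$ be the density of $\vol_{\tg}$ in polar coordinates, and put $H=J'/J$. The Riccati inequality gives $H'+H^2/(n-1)\leq\psi''$. Hence
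$$
(s^2H)'\leq2sH-\frac{s^2H^2}{n-1}+s^2\psi''\leq n-1+s^2\psi''.
$$
Put $\bar\psi(s)=s^{-1}\int_0^s\psi$. Integrating by parts, we obtain
$$
H-\psi'\leq\frac{n-1}s-\frac{2(\psi-\bar\psi)}s=\frac{n-1}s-2\bar\psi'.
$$
So $s^{1-n}Je^{-\psi+2\bar\psi}$ is nonincreasing, and it tends to $e^{\psi(y)}$ as $s\to0$. Therefore $Je^{-\psi}\leq s^{n-1}e^{\psi(y)-2\bar\psi}$. Integration in polar coordinates gives the claim.
\end{proof}

\end{document}
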